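\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ul}{u_{\lambda}}
\newcommand{\El}{E_{\lambda}}
\newcommand{\ol}{\omega_{\lambda}}
\newcommand{\tl}{\theta_{\lambda}}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Exact energy growth and exact derivative loss\\ for abstract wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

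\begin{document}
\maketitle

\begin{abstract}
We study an abstract wave equation whose time-dependent coefficient has a given modulus of continuity, and a derivative bounded by a given function that may blow up at the origin. Ghisi and Gobbino found the logarithm of the largest energy amplification at a given frequency up to a multiplicative constant.

We compute this logarithm up to an additive remainder. The remainder is of lower order whenever the amplification is unbounded, and it is bounded in the standard cases of finite derivative loss. The main term comes from an extremal problem for one Fourier coefficient, and is explicit for concave moduli of continuity.

We deduce the exact amount of regularity that is lost for a residual set of coefficients. For example, in the class of $\alpha$-H\"older coefficients with $|c'(t)|\leq K/t$, solutions never lose more than $K(1-\alpha)/(2\pi c(0))$ derivatives, and generically this loss occurs. We also find the exact loss for log-Lipschitz coefficients, the exact loss of Gevrey radius for H\"older coefficients, and the threshold for the critical strong damping.

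\vspace{3ex}
\noindent{\bf Mathematics Subject Classification 2020:} 35L90 (35B30, 35B65, 34C11).
\end{abstract}

\section{Introduction}

This paper is about the wave equation $u_{tt}-c(t)\Delta u=0$ and, more generally, the equation
\begin{equation}
u''(t)+c(t)Au(t)=0,
\qquad t\in[0,T_0],
\label{AWE}
\end{equation}
with $A$ a nonnegative self-adjoint operator on a separable real Hilbert space $\HH$. The coefficient is strictly hyperbolic, namely
\begin{equation}
0<\mu_1\leq c(t)\leq\mu_2.
\label{sh}
\end{equation}
The spectral components of a solution satisfy
\begin{equation}
\ul''(t)+\lambda^2c(t)\ul(t)=0,
\label{ODE}
\end{equation}
and the regularity of the solution can be read from the energies
\[
\El(t):=\ul'(t)^2+\lambda^2\ul(t)^2.
\]
If $\El(t)/\El(0)$ is of size $\lambda^{2\delta}$, then $\delta$ derivatives are lost. Thus the order of magnitude of $\log(\El(t)/\El(0))$ tells whether the loss is finite, but the size of the loss is given by the constant in front. Our aim is to find that constant. We first recall what is known.

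\step{Modulus of continuity}
Assume that
\begin{equation}
|c(t)-c(s)|\leq\omega(t-s)
\qquad\text{for }0\leq s<t\leq T_0.
\label{c-omega}
\end{equation}
The approximate energies of F.~Colombini, E.~De~Giorgi and S.~Spagnolo~\cite{dgcs} bound $\log(\El(t)/\El(0))$ by a multiple of $1+\lambda\,\omega(1/\lambda)\,t$. This gives a finite loss for log-Lipschitz coefficients (see also~\cite{CL,CC}), and a loss of Gevrey radius for H\"older coefficients. M.~Ghisi and M.~Gobbino~\cite{GG-crit} proved that the radius does decrease at least linearly in time for a residual set of coefficients. Their lower bound and the upper bound have different constants.

\step{Singular derivative at the origin}
Assume that $|c'|\leq\theta$ with $\theta$ nonincreasing or, in integral form, that
\begin{equation}
|c(t)-c(s)|\leq\int_s^t\theta(\tau)\,d\tau
\qquad\text{for }0\leq s<t\leq T_0.
\label{c-theta}
\end{equation}
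F.~Colombini, D.~Del Santo and T.~Kinoshita~\cite{CDK} showed that the loss is finite when $\theta(t)=K/t$, and studied stronger singularities in Gevrey classes.

\step{The two assumptions together}
The result closest to ours is~\cite[Theorem~2.3]{GG}, where Ghisi and Gobbino introduced the function
\begin{equation}
m(\lambda):=\min_{0\leq s\leq T_0}\left\{\lambda\,\omega\left(\frac1\lambda\right)s+\int_s^{T_0}\theta(t)\,dt\right\}.
\label{m}
\end{equation}
Under (\ref{sh}), (\ref{c-omega}) and (\ref{c-theta}) they proved that $\El(t)\leq M_1\El(0)\exp(M_2m(\lambda))$. When $m$ is unbounded they also proved that, for a residual set of coefficients, the growth $\exp(M_3m(\lambda))$ is reached along a subsequence of any given sequence $\lambda_n\to+\infty$. Here
\begin{equation}
M_2=\frac1{\mu_1}+\frac1{\sqrt{\mu_1}},
\qquad
M_3=\frac{1}{128\mu_2}\min\left\{1,\frac{\sqrt{\mu_1}}{\pi}\right\},
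\label{M23}
\end{equation}
so that the two exponents differ by a factor larger than $128$.

More recently, the upper bounds have been placed in a general variational theory~\cite{GG-50}, and related estimates have been obtained for degenerate coefficients~\cite{GGR} and for coefficients that depend also on the space variables~\cite{CR}. To our knowledge, the gap between $M_2$ and $M_3$ has not been closed.

\step{Exact growth}
We close this gap, under the assumptions of~\cite{GG}. Let $\G(\lambda)$ be the supremum of $\log(\El(t)/\El(0))$ over all coefficients that satisfy (\ref{sh}), (\ref{c-omega}) and (\ref{c-theta}), all nonzero solutions to (\ref{ODE}), and all $t\in[0,T_0]$. For concave $\omega$ we prove that
\begin{equation}
\G(\lambda)=\frac{1}{\pi\mu_1}\int_0^{\pi/2}m\left(\frac{\lambda\sqrt{\mu_1}}{x}\right)x\sin x\,dx
+O\left(1+\omega\left(\frac1\lambda\right)m(\lambda)\right).
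\label{G-formula}
\end{equation}
This holds for all $\lambda>0$, and the implied constant depends on $\mu_1$ and $\mu_2$ only. For a general modulus the same is true with a main term given by a linear extremal problem.

We also prove an upper bound adapted to each individual coefficient, and we show that a residual set of coefficients attain their own bound. Table~\ref{tab:loss} lists some consequences. There and in the sequel $J_\alpha:=\int_0^{\pi/2}x^\alpha\sin x\,dx$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c|l|}
\hline
$\omega(\sigma)=H\sigma^\alpha$, \ $\theta(t)=K/t$ & $\dfrac{K(1-\alpha)}{2\pi c(0)}$ derivatives\\[1ex]
\hline
$\theta$ finite, \ $m(\lambda)/\log\lambda\to\kappa$ & $\dfrac{\kappa}{2\pi c(0)}$ derivatives\\[1ex]
\hline
$\omega(\sigma)=H\sigma|\log\sigma|$ near $0$, \ $\theta\equiv+\infty$ & $\displaystyle\frac{H}{2\pi}\int_0^t\frac{d\tau}{c(\tau)}$ derivatives\\[1ex]
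\hline
$\omega(\sigma)=H\sigma^\alpha$, \ $\theta\equiv+\infty$ & $\displaystyle\frac{HJ_\alpha}{2\pi}\int_0^t\frac{d\tau}{c(\tau)^{(1+\alpha)/2}}$ of Gevrey radius\\[1ex]
\hline
\end{tabular}
\caption{Loss at time $t>0$. Each entry is an upper bound for all coefficients in the class, and the exact value for a residual set of them.}
\label{tab:loss}
\end{table}

\step{Overview of the technique -- Upper bound}
We use Pr\"ufer's polar coordinates, and we cut the time interval into cells in which the phase of the solution advances by $\pi/2$. In each cell the logarithm of the energy changes by a Fourier coefficient of $c$, plus an error which is quadratic in the oscillation of $c$. The cuts are placed where the first order boundary terms vanish. It remains to maximize one Fourier coefficient under the two constraints, and to sum over the cells.

Two ingredients are borrowed. Maximizing a Fourier coefficient under a concave modulus of continuity is a classical problem in approximation theory, which goes back to Lebesgue and is a case of the Korneichuk--Stechkin lemma (see~\cite{Kor}). The use of the Pr\"ufer phase to get sharp constants, with perturbations that follow the sign of an oscillating factor, is known for embedded eigenvalues of Schr\"odinger operators with potentials bounded by $a/x$ (see~\cite{Liu} and its references to Halvorsen and Remling). That problem is the analogue of $\theta(t)=K/t$ with no modulus of continuity. We also mention that B.~Ya.~Levin and L.~Ya.~Mirochnik~\cite{LM} found exact estimates for (\ref{ODE}) when only the size of $c$ is constrained.

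\step{Overview of the technique -- Counterexamples}
The trigonometric building blocks of~\cite{dgcs,GG} are explicitly solvable, but they are not extremal. We use instead the maximizers of the cell problem. No explicit solution is then available, so we choose each zero of the perturbation according to the phase that the solution has reached, and phase errors do not accumulate. Condition (\ref{c-omega}) is nonlocal, and we must keep it without giving up any fixed fraction of the amplitude. For this reason we freeze the profile on long blocks, separated by short pauses.

The passage from one frequency to a residual set of coefficients, and then to solutions of (\ref{AWE}), follows the Baire category scheme of~\cite{GG-crit,GG}.

\step{Related problems and future perspectives}
We do not know whether the remainder in (\ref{G-formula}) has the optimal order when it is unbounded. Our method also does not give the exact constant for coefficients that are discontinuous at the origin when $\theta(t)=K/t^\beta$ with $\beta>1$. In that case oscillations of order one contribute to the main term, and a nonlinear cell problem seems to be needed.

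\step{Structure of the paper}
Section~\ref{sec:stat} contains the statements. The upper bound is proved in Section~\ref{sec:above}. Section~\ref{sec:counter} is devoted to the extremal coefficients and to the solutions that lose regularity. The corollaries are proved in Section~\ref{sec:cor}.

\section{Statements}\label{sec:stat}

\subsection{Notations and main result}

\begin{defn}[Modulus of continuity]
As in~\cite{GG}, by a \emph{modulus of continuity} we mean a nondecreasing function $\omega:[0,+\infty)\to[0,+\infty)$, positive in $(0,+\infty)$, with $\omega(0^+)=0$ and with $\sigma/\omega(\sigma)$ nondecreasing. These conditions imply that
\begin{equation}
\min\{1,a\}\,\omega(\sigma)\leq\omega(a\sigma)\leq\max\{1,a\}\,\omega(\sigma)
\qquad\forall a>0,\quad\forall\sigma\geq0.
\label{doubling}
\end{equation}
\end{defn}

\begin{defn}[Classes of coefficients]
Fix $T_0>0$ and $0<\mu_1<\mu_2$. A pair $(\omega,\theta)$, with $\omega$ a modulus of continuity, is \emph{admissible} if
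\begin{itemize}
\item either $\theta:(0,T_0)\to(0,+\infty)$ is nonincreasing (we say that $\theta$ is \emph{finite}),
\item or $\theta\equiv+\infty$ and $\omega$ is concave.
\end{itemize}
We write $\PS=\PS(T_0,\mu_1,\mu_2,\omega,\theta)$ for the set of functions $c:[0,T_0]\to\re$ that satisfy (\ref{sh}), (\ref{c-omega}) and (\ref{c-theta}). With the uniform distance it is a compact metric space.
\end{defn}

The first alternative contains all the classes of~\cite[Theorem~2.3]{GG}. We set
\[
\ol:=\omega\left(\frac1\lambda\right),
\qquad
\tl(t):=\min\{\theta(t),\lambda\ol\},
\qquad
R(\lambda):=\frac1\lambda\int_0^{T_0}\tl(t)^2\,dt.
\]
Since $\theta$ is nonincreasing, the function (\ref{m}) is $m(\lambda)=\int_0^{T_0}\tl(t)\,dt$. In particular $m$ is nondecreasing, and $R(\lambda)\leq\ol m(\lambda)$.

\begin{defn}[Cell problem and growth function]
For $\xi>0$ and $k\in[0,+\infty]$, let $\mathcal F(\xi,k)$ be the set of functions $f:[-\pi/2,\pi/2]\to\re$ such that
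\[
|f(x)-f(y)|\leq\min\left\{\omega\left(\frac{|x-y|}{2\xi}\right),\ k\,\frac{|x-y|}{2\xi}\right\}
\qquad\text{for }x\neq y,
\]
and let
\begin{equation}
Q(\xi,k):=\sup\left\{\xi\int_{-\pi/2}^{\pi/2}f(x)\sin x\,dx:f\in\mathcal F(\xi,k)\right\}.
\label{Q}
\end{equation}
The \emph{growth function} of a positive continuous coefficient $c$ is
\[
\Phi(c,\lambda,t):=\frac1\pi\int_0^t\frac{Q\big(\lambda\sqrt{c(\tau)},\theta(\tau)\big)}{c(\tau)}\,d\tau.
\]
We write $\Phi(\mu,\lambda,t)$ when the coefficient is the constant $\mu$.
\end{defn}

Lemma~\ref{lem:Q} below shows that $\Phi(c,\lambda,T_0)$ is comparable to $m(\lambda)$, and that
\begin{equation}
m\left(\frac{2\lambda\sqrt\mu}{\pi}\right)\leq
\pi\mu\,\Phi(\mu,\lambda,T_0)\leq
\int_0^{\pi/2}m\left(\frac{\lambda\sqrt\mu}{x}\right)x\sin x\,dx,
\label{Phi-m}
\end{equation}
with equality on the right when $\omega$ is concave.

\begin{thm}[Exact energy growth]\label{thm:main}
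There exists a constant $C$, depending only on $\mu_1$ and $\mu_2$, with the following properties for every $T_0>0$ and every admissible pair $(\omega,\theta)$.
\begin{enumerate}
\item \emph{(Every coefficient).} If $c\in\PS$ and $\lambda>0$, then all nonzero solutions to (\ref{ODE}) satisfy
\[
\left|\log\frac{\El(t)}{\El(0)}\right|\leq\Phi(c,\lambda,t)+C\big(1+R(\lambda)\big)
\qquad\forall t\in[0,T_0].
\]

\item \emph{(The worst coefficient).} For every $\lambda>0$,
\[
\big|\G(\lambda)-\Phi(\mu_1,\lambda,T_0)\big|\leq C\big(1+\ol m(\lambda)\big).
\]

\item \emph{(The generic coefficient).} Let $\rho\in[-1,1]$, and let $\lambda_n\to+\infty$ and $b_n\to+\infty$ be any two sequences of positive numbers. Then, for a residual set of coefficients $c\in\PS$, the solutions to (\ref{ODE}) with
\begin{equation}
\ul(0)=0,\qquad\ul'(0)=1
\label{data}
\end{equation}
satisfy, for infinitely many $n$,
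\begin{equation}
\max_{t\in[0,T_0]}\big|\log E_{\lambda_n}(t)-\rho\,\Phi(c,\lambda_n,t)\big|<b_n+C\omega_{\lambda_n}m(\lambda_n).
\label{generic}
\end{equation}
\end{enumerate}
\end{thm}

Formula (\ref{G-formula}) is statement~(2) combined with (\ref{Phi-m}). In statement~(3) the main case is $\rho=1$, and $b_n$ may diverge as slowly as we wish.

We now turn to (\ref{AWE}). By the spectral theorem we identify $\HH$ with $L^2(Y,\nu)$ for a finite measure $\nu$, and $A$ with multiplication by $\lambda(y)^2$, where $\lambda(y)\geq0$. Solutions are obtained by solving (\ref{ODE}) for each $y$. We write $\Sigma$ for the essential range of $\lambda(y)$, which is the spectrum of $A^{1/2}$.

\begin{defn}[Size of the loss]
A \emph{weight} is a continuous function $\psi:[0,+\infty)\to[0,+\infty)$ that tends to $+\infty$ at infinity. For $r\in\re$, let $X_r$ be the space of pairs $(v_0,v_1)$ of measurable functions such that
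\[
\int_Y e^{2r\psi(\lambda(y))}\Big[\big(1+\lambda(y)^2\big)v_0(y)^2+v_1(y)^2\Big]\,d\nu(y)<+\infty.
\]
The \emph{loss} $\delta_\psi(c,t)\in[0,+\infty]$ is the infimum of the numbers $\delta\geq0$ such that all solutions to (\ref{AWE}) with data in $X_0$ satisfy $(u(t),u'(t))\in X_{-\delta}$.
\end{defn}

For $\psi(\lambda)=\log(1+\lambda)$ we have $X_r=D(A^{(r+1)/2})\times D(A^{r/2})$, and we simply write $\delta(c,t)$. This is the number of lost derivatives, which is twice the loss in powers of $A$ used in~\cite{GG}. For $\psi(\lambda)=\lambda^{1/s}$ we obtain the loss of radius in Gevrey spaces of order $s$.

\begin{thm}[Exact loss for the abstract wave equation]\label{thm:loss}
Let $A$ be unbounded, let $(\omega,\theta)$ be admissible, let $\psi$ be a weight, and set
\[
\Delta(c,t):=\frac12\limsup_{\lambda\to+\infty,\ \lambda\in\Sigma}\frac{\Phi(c,\lambda,t)}{\psi(\lambda)}.
\]
\begin{enumerate}
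\item \emph{(Estimate from above).} For all $c\in\PS$ and $t\in(0,T_0]$ we have $\delta_\psi(c,t)\leq\Delta(c,t)$.

\item \emph{(Generic equality).} For a residual set of $c\in\PS$ we have $\delta_\psi(c,t)=\Delta(c,t)$ for all $t\in(0,T_0]$. Moreover, for each such $c$ there is one solution with data in $X_0$ such that $(u(t),u'(t))\notin X_{-\delta}$ whenever $t\in(0,T_0]$ and $0\leq\delta<\Delta(c,t)$.
\end{enumerate}
\end{thm}

\subsection{Some examples}

In this subsection $A$ is unbounded, $\alpha\in(0,1)$, and $H,K$ are positive constants. We say that a bound is \emph{generically exact} if it holds for all $c\in\PS$ and $t\in(0,T_0]$, and is an equality for all such $t$ when $c$ lies in a residual set.

In the regime of finite loss the answer is explicit even if $\omega$ is not concave.

\begin{cor}\label{cor:finite}
If $\theta$ is finite and $m(\lambda)/\log\lambda\to\kappa\in[0,+\infty)$, then the bound
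\[
\delta(c,t)\leq\frac{\kappa}{2\pi c(0)}
\]
is generically exact.
\end{cor}

Table~\ref{tab:kappa} gives $\kappa$ in the H\"older case and in three borderline cases from~\cite[Table~6]{GG}. The values follow from $m(\lambda)=s\theta(s)+\int_s^{T_0}\theta(t)\,dt$, where $\theta(s)=\lambda\ol$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
$\theta(t)$ near $0$ & $\omega(\sigma)$ near $0$ & $\kappa$\\
\hline
$K/t$ & $H\sigma^\alpha$ & $K(1-\alpha)$\\
\hline
$K|\log t|/t$ & $\sigma\exp(H|\log\sigma|^{1/2})$ & $KH^2/2$\\
\hline
$K/t^{1+\beta}\quad(\beta>0)$ & $H\sigma|\log\sigma|^{1+1/\beta}$ & $(1+1/\beta)(KH^\beta)^{1/(1+\beta)}$\\
\hline
$\exp(1/t)$ & $H\sigma|\log\sigma|\log|\log\sigma|$ & $H$\\
\hline
\end{tabular}
\caption{Values of $\kappa$ in Corollary~\ref{cor:finite}}
\label{tab:kappa}
\end{table}

For $\theta(t)=K/t$ the remainder is bounded, and we can also drop continuity at the origin.

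\begin{cor}\label{cor:Kt}
Let $\theta(t)=K/t$.
\begin{enumerate}
\item \emph{(H\"older coefficients).} If $\omega(\sigma)=H\sigma^\alpha$, then there exists $M$ such that, for all $\lambda\geq1$, $c\in\PS$ and $t\in[0,T_0]$,
\[
\El(t)\leq M\lambda^{K(1-\alpha)/(\pi c(0))}\El(0),
\qquad
\left|\G(\lambda)-\frac{K(1-\alpha)}{\pi\mu_1}\log\lambda\right|\leq M.
\]
\item \emph{(No modulus of continuity).} If $c$ satisfies only (\ref{sh}) and (\ref{c-theta}), then $\delta(c,t)\leq K/(2\pi\mu_1)$. No smaller constant works for all such coefficients.
\end{enumerate}
\end{cor}

Next we prescribe only the modulus of continuity.

\begin{cor}\label{cor:omega}
Let $\theta\equiv+\infty$, and let $\omega$ be concave. The following bounds are generically exact.
\begin{enumerate}
\item \emph{(Log-Lipschitz coefficients).} If $\omega(\sigma)/(\sigma|\log\sigma|)\to H$ as $\sigma\to0^+$, then
\[
\delta(c,t)\leq\frac{H}{2\pi}\int_0^t\frac{d\tau}{c(\tau)}.
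\]
\item \emph{(H\"older coefficients).} If $\omega(\sigma)=H\sigma^\alpha$ and $\psi(\lambda)=\lambda^{1-\alpha}$, then
\[
\delta_\psi(c,t)\leq\frac{HJ_\alpha}{2\pi}\int_0^t\frac{d\tau}{c(\tau)^{(1+\alpha)/2}}.
\]
\end{enumerate}
\end{cor}

The last example is the equation with critical strong damping
\begin{equation}
u''(t)+2d\,A^{(1-\alpha)/2}u'(t)+c(t)Au(t)=0.
\label{damped}
\end{equation}
For $\omega(\sigma)=H\sigma^\alpha$ it is known that there is no loss when $d$ is large, and that the loss can be infinite when $d<H/(32\mu_2^{(1+\alpha)/2})$ (see~\cite{GG-crit}). We can locate the transition.

\begin{cor}\label{cor:damped}
Let $\omega(\sigma)=H\sigma^\alpha$ and $\theta\equiv+\infty$, and set
\[
d_*:=\frac{HJ_\alpha}{2\pi\mu_1^{(1+\alpha)/2}}.
\]
If $d>d_*$, then for every $c\in\PS$ the solutions to (\ref{damped}) with data in $X_0$ remain in $X_0$. If $0\leq d<d_*$, then for some $c\in\PS$ there is a solution with data in $X_0$ that loses infinitely many derivatives at every positive time.
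\end{cor}

\subsection{Comments}

\begin{rmk}[Comparison with the previous constants]
With $M_2$ and $M_3$ as in (\ref{M23}), estimate (\ref{q-size}) below gives
\[
\frac{128}{\pi}M_3\,m(\lambda)\leq\Phi(c,\lambda,T_0)\leq\frac1\pi M_2\,m(\lambda).
\]
For finite $\theta$ and fixed $t>0$, the difference $\Phi(c,\lambda,T_0)-\Phi(c,\lambda,t)$ is bounded. Hence, when $m$ is unbounded, Theorem~\ref{thm:main} improves both exponents of~\cite[Theorem~2.3]{GG} at high frequencies, and makes them meet.
\end{rmk}

\begin{rmk}[Size of the remainder]
We always have $\ol m(\lambda)=o(m(\lambda))$. This product is bounded as $\lambda\to+\infty$ if $m(\lambda)=O(\log\lambda)$ and $\omega(\sigma)=O(1/|\log\sigma|)$, as in all rows of Table~\ref{tab:kappa}. It is also bounded, whatever $\theta$ is, if $\omega(\sigma)=O(\sqrt\sigma)$. In these cases statement~(2) determines the largest amplification itself, and not only its logarithm, up to a constant factor.
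\end{rmk}

\begin{rmk}[All intermediate rates occur]
Let $m$ be unbounded. We apply statement~(3) with $b_n=m(\lambda_n)^{1/2}$ and all rational $\rho\in[-1,1]$, and we recall statement~(1). For a residual set of coefficients and every $t>0$, we find that the set of limit points of $\log E_{\lambda_n}(t)/\Phi(c,\lambda_n,t)$ is exactly $[-1,1]$. In particular, passing to a subsequence cannot be avoided in statement~(3).
\end{rmk}

\section{Energy estimates from above}\label{sec:above}

In this section and in the next one, the letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on $\mu_1$ and $\mu_2$. We fix $\lambda>0$ and set
\[
h:=\frac{\pi}{\lambda\sqrt{\mu_1}}.
\]
By (\ref{doubling}) we have $\ol/C\leq\omega(h)\leq C\ol$.

We extend coefficients as constants to the right of their interval of definition, and we set $\theta=0$ in $[T_0,+\infty)$. After a change on a countable set, $\theta$ is right-continuous in $[0,+\infty)$, with $\theta(0)=+\infty$ allowed. Finally, we set
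\[
q(\mu,t):=\frac{Q(\lambda\sqrt\mu,\theta(t))}{\pi\mu},
\qquad\text{so that}\qquad
\Phi(c,\lambda,t)=\int_0^tq(c(\tau),\tau)\,d\tau.
\]

\subsection{The cell problem}

\begin{lemma}\label{lem:Q}
The functions $Q$ and $q$ have the following properties.
\begin{enumerate}
\item The supremum in (\ref{Q}) is attained by an odd function.
\item $Q(\xi,k)$ is nondecreasing in both variables, and $Q(\xi,k)/\xi$ is nonincreasing in $\xi$.
\item We have
\begin{equation}
\min\left\{k,\frac{2\xi}{\pi}\,\omega\left(\frac{\pi}{2\xi}\right)\right\}\leq Q(\xi,k)\leq
\int_0^{\pi/2}\min\left\{kx,\ \xi\,\omega\left(\frac x\xi\right)\right\}\sin x\,dx,
\label{Q-bounds}
\end{equation}
with equality on the right if $\omega$ is concave. In particular $Q(\xi,k)\leq k$, and (\ref{Phi-m}) holds.
\item $q(\mu,t)$ is nonincreasing in both variables, and for $\mu,\mu'\in[\mu_1,\mu_2]$
\begin{gather}
\min\left\{1,\frac{2\sqrt\mu}{\pi}\right\}\tl(t)\leq\pi\mu\,q(\mu,t)\leq(1+\sqrt\mu)\,\tl(t),
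\label{q-size}\\
|q(\mu,t)-q(\mu',t)|\leq C|\mu-\mu'|\,\tl(t).
\label{q-lip}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\Omega(\sigma):=\min\{\omega(\sigma),k\sigma\}$, with $\Omega(0)=0$. This function satisfies (\ref{doubling}).

\step{Statement (1)}
The odd part of $f\in\mathcal F(\xi,k)$ belongs to $\mathcal F(\xi,k)$ and gives the same integral. The odd elements of $\mathcal F(\xi,k)$ form a compact set by Ascoli's theorem.

\step{Statement (2)}
Monotonicity in $k$ is clear. If $\xi\leq\xi'$, then (\ref{doubling}) gives
\[
\frac{\xi}{\xi'}\,\mathcal F(\xi,k)\subseteq\mathcal F(\xi',k)\subseteq\mathcal F(\xi,k),
\]
and the two inclusions prove the two claims about $\xi$.

\step{Statement (3)}
Let $a$ be the left-hand side of (\ref{Q-bounds}). The function $ax/(2\xi)$ belongs to $\mathcal F(\xi,k)$ because $\omega(\sigma)/\sigma$ is nonincreasing. Since $\int_0^{\pi/2}x\sin x\,dx=1$, this proves the lower bound. The upper bound follows from $f(x)-f(-x)\leq\Omega(x/\xi)$.

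If $\omega$ is concave, then $\Omega$ is concave and subadditive. We use the classical extremal function $f(x):=\frac12\operatorname{sign}(x)\,\Omega(|x|/\xi)$, which attains the upper bound. If $x$ and $y$ have the same sign, then
\[
|f(x)-f(y)|\leq\frac12\,\Omega\left(\frac{|x-y|}{\xi}\right)\leq\Omega\left(\frac{|x-y|}{2\xi}\right).
\]
If they have opposite signs, then
\[
|f(x)-f(y)|=\frac12\,\Omega\left(\frac{|x|}\xi\right)+\frac12\,\Omega\left(\frac{|y|}\xi\right)\leq\Omega\left(\frac{|x-y|}{2\xi}\right).
\]
Thus $f\in\mathcal F(\xi,k)$. To obtain (\ref{Phi-m}), we set $\xi=\lambda\sqrt\mu$ and $k=\theta(t)$ in (\ref{Q-bounds}) and integrate in $t$.

\step{Statement (4)}
Estimate (\ref{q-size}) follows from (\ref{Q-bounds}) and (\ref{doubling}). For its right-hand side, note that the minimum in the integral is at most $\max\{\sqrt\mu,x\}\,\tl(t)$. By statement~(2), $q$ is nonincreasing in $t$, and for $\mu\leq\mu'$ we have
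\[
q(\mu',t)\leq q(\mu,t)\leq\frac{\mu'}{\mu}\,q(\mu',t).
\]
Together with (\ref{q-size}), this gives (\ref{q-lip}).
\end{proof}

For two coefficients with values in $[\mu_1,\mu_2]$, it follows from (\ref{q-lip}) that
\begin{equation}
|\Phi(c,\lambda,t)-\Phi(\widetilde c,\lambda,t)|\leq C\|c-\widetilde c\|_\infty\,m(\lambda).
\label{Phi-lip}
\end{equation}

\subsection{Polar coordinates}

Let $c$ be continuous with values in $[\mu_1,\mu_2]$, and let $\ul$ be a nonzero solution to (\ref{ODE}). We define continuous real functions $L$ and $\varphi$ by
\[
c(t)^{-1/4}\ul'(t)+i\lambda\,c(t)^{1/4}\ul(t)=\exp\left(\frac{L(t)}2+i\varphi(t)\right).
\]
Since $|\El'|\leq\lambda|1-c|\El$, we have the rough estimates
\begin{equation}
|L(t)-\log\El(t)|\leq C,
\qquad
|\log\El(t)-\log\El(s)|\leq C\lambda|t-s|.
\label{rough}
\end{equation}
The next expansion is used in both the upper and the lower bound. It needs no differentiability of $c$.

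\begin{lemma}[Expansion in a short interval]\label{lem:local}
Assume that $0<b-a\leq h$, that $\mu\in[\mu_1,\mu_2]$, and that $|c-\mu|\leq\ep$ in $[a,b]$. Then
\begin{equation}
\varphi(t)=\varphi(a)+\lambda\sqrt\mu\,(t-a)+O(\ep)
\qquad\forall t\in[a,b],
\label{phase}
\end{equation}
and
\begin{equation}
L(b)-L(a)=-\frac{\lambda}{\sqrt\mu}\int_a^b(c-\mu)\sin2\varphi\,dt
-\left[\frac{c-\mu}{2\mu}\cos2\varphi\right]_a^b+O(\ep^2).
\label{amplitude}
\end{equation}
\end{lemma}

\begin{proof}
Write $\mu^{-1/4}\ul'+i\lambda\mu^{1/4}\ul=\exp(L_0/2+i\varphi_0)$. From (\ref{ODE}) we obtain
\begin{equation}
\varphi_0'=\lambda\sqrt\mu+\frac{\lambda}{\sqrt\mu}(c-\mu)\sin^2\varphi_0,
\qquad
L_0'=-\frac{\lambda}{\sqrt\mu}(c-\mu)\sin2\varphi_0.
\label{prufer}
\end{equation}
The function $r:=\frac14\log(c/\mu)$ satisfies $|r|\leq C\min\{1,\ep\}$ and $2r=(c-\mu)/(2\mu)+O(\ep^2)$. Moreover,
\[
e^{(L-L_0)/2}e^{i\varphi}=e^{-r}\cos\varphi_0+ie^{r}\sin\varphi_0.
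\]
The right-hand side lies in the same quadrant as $e^{i\varphi_0}$, and differs from it by $O(r)$. Hence $\varphi=\varphi_0+O(\ep)$ for a suitable branch of $\varphi_0$. Taking absolute values we also find that
\[
L-L_0=\log(\cosh2r-\sinh2r\cos2\varphi_0)=-\frac{c-\mu}{2\mu}\cos2\varphi_0+O(\ep^2).
\]
We now integrate (\ref{prufer}) and replace $\varphi_0$ by $\varphi$. Since $\lambda(b-a)\leq C$, we obtain (\ref{phase}) and (\ref{amplitude}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, statement~(1)}

Set $\ep(t):=\tl(t)/\lambda$. This function is nonincreasing, and $R(\lambda)=\lambda\int_0^{\infty}\ep(t)^2\,dt$. By (\ref{c-omega}) and (\ref{c-theta}),
\begin{equation}
|c(\tau)-c(t)|\leq\min\{\omega(h),h\theta(t)\}\leq C\ep(t)
\qquad\forall\tau\in[t,t+h].
\label{osc}
\end{equation}

\step{The initial interval}
Let $\ep_*\in(0,1)$ be a small constant that depends only on $\mu_1,\mu_2$, and let $t_*\geq0$ be the first time such that $\ep(t_*)\leq\ep_*$. Then $\lambda t_*\ep_*^2\leq R(\lambda)$. By (\ref{rough}), the oscillation of $\log\El$ in $[0,t_*]$ is at most $CR(\lambda)$.

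\step{Decomposition into cells}
If $\ep_*$ is small enough, (\ref{phase}) and (\ref{osc}) give $\varphi(t+h)\geq\varphi(t)+\pi/2$ for all $t\geq t_*$. Let $t_0\in[t_*,t_*+h]$ be a time at which $\cos2\varphi=0$, and let $t_{j+1}$ be the first time after $t_j$ at which $\varphi=\varphi(t_j)+\pi/2$. We set
\[
\ell_j:=t_{j+1}-t_j,\qquad c_j:=c(t_j),\qquad\ep_j:=\ep(t_j),\qquad\xi_j:=\frac{\pi}{2\ell_j}.
\]
Then $\ell_j\leq h$, and (\ref{phase}) gives $\lambda\sqrt{c_j}\,\ell_j=\pi/2+O(\ep_j)$. For small $\ep_*$ it follows that
\begin{equation}
\ell_j\geq\frac1{C\lambda},
\qquad
\xi_j=\lambda\sqrt{c_j}\,\big(1+O(\ep_j)\big),
\qquad
\ell_{j+1}=\ell_j\big(1+O(\ep_j)\big).
\label{cells}
\end{equation}
In the last relation we used $\ep_{j+1}\leq\ep_j$ and $|c_{j+1}-c_j|\leq C\ep_j$.

\step{Estimate in one cell}
In $[t_j,t_{j+1}]$ we use the variable $x:=2\xi_j(t-t_j)-\pi/2$, which ranges over $[-\pi/2,\pi/2]$. The function $f(x):=c(t)-c_j$ and its opposite belong to $\mathcal F(\xi_j,\theta(t_j))$. Since $\cos2\varphi(t_j)=0$, from (\ref{phase}) and (\ref{cells}) we get
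\[
\sin2\varphi(t)=\pm\sin x+O(\ep_j),
\]
with a sign that depends only on $j$. The boundary terms in (\ref{amplitude}) vanish, and therefore
\[
|L(t_{j+1})-L(t_j)|\leq\frac{\lambda}{\sqrt{c_j}}\cdot\frac{Q(\xi_j,\theta(t_j))}{2\xi_j^2}+C\ep_j^2
=\ell_j\cdot\frac{\lambda\,Q(\xi_j,\theta(t_j))}{\pi\sqrt{c_j}\,\xi_j}+C\ep_j^2.
\]
By Lemma~\ref{lem:Q}(2), replacing $\xi_j$ by $\lambda\sqrt{c_j}$ changes the first term by a factor $1+O(\ep_j)$. Since $\ell_jq(c_j,t_j)\leq C\ep_j$ by (\ref{q-size}), we obtain
\[
|L(t_{j+1})-L(t_j)|\leq\ell_j\,q(c_j,t_j)+C\ep_j^2.
\]

\step{Summation}
Let $j\geq1$ and $\tau\in[t_{j-1},t_j]$. By Lemma~\ref{lem:Q}(4) and (\ref{osc}),
\[
q(c_j,t_j)\leq q(c_j,\tau)\leq q(c(\tau),\tau)+C\lambda\ep_{j-1}^2.
\]
Using the last relation in (\ref{cells}) we deduce that
\begin{equation}
|L(t_{j+1})-L(t_j)|\leq\int_{t_{j-1}}^{t_j}q(c(\tau),\tau)\,d\tau+C\ep_{j-1}^2.
\label{one-cell}
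\end{equation}
Moreover $\ep_j^2\leq C\lambda\int_{t_{j-1}}^{t_j}\ep(\tau)^2\,d\tau$ for $j\geq1$, so that $\sum_{j\geq0}\ep_j^2\leq1+CR(\lambda)$.

Given $t>t_*$, we sum (\ref{one-cell}) over the indices $j\geq1$ with $t_{j+1}\leq t$. The rest of $[t_*,t]$ consists of at most three intervals of length at most $h$, and each contributes at most $C$ by (\ref{rough}). Hence
\[
|L(t)-L(t_*)|\leq\Phi(c,\lambda,t)+C\big(1+R(\lambda)\big).
\]
Together with (\ref{rough}) and the estimate in $[0,t_*]$, this completes the proof.\hfill$\Box$

\section{Counterexamples}\label{sec:counter}

\subsection{Building block}

We add to a Lipschitz coefficient a small perturbation that produces any prescribed fraction of the maximal growth.

\begin{prop}[Extremal perturbation]\label{prop:block}
There exists $\ep_*\in(0,1)$, depending only on $\mu_1$ and $\mu_2$, with the following property. Assume that $\ol\leq\ep_*$. Let $T\in(0,T_0]$ and $\rho\in[-1,1]$. Let $c_*:[0,T]\to\re$ be Lipschitz continuous with constant $\Lambda\leq\lambda\ol$, and such that
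\[
\mu_1+\tfrac12\omega(h)\leq c_*(t)\leq\mu_2-\tfrac12\omega(h)
\qquad\forall t\in[0,T].
\]
Then there exists $p:[0,+\infty)\to\re$, vanishing in $[T,+\infty)$, such that
\begin{enumerate}
\item $p$ satisfies (\ref{c-omega}), (\ref{c-theta}), and $|p|\leq\omega(h)/2$,
\item the solution to (\ref{ODE}) with data (\ref{data}) and coefficient $c:=c_*+\rho p$ satisfies
\[
\big|\log\El(t)-\rho\,\Phi(c_*,\lambda,t)\big|\leq C\big(1+\ol m(\lambda)+\Lambda T\big)
\qquad\forall t\in[0,T].
\]
\end{enumerate}
\end{prop}

\begin{proof}
We divide the half-line into the blocks $[iD,(i+1)D)$, with $i\geq0$ and $D:=1/(\lambda\ol)$. Note that $\tl\leq1/D$.

\step{The profiles}
For each $i$ we set
\[
\xi_i:=\lambda\sqrt{c_*(iD)},\qquad k_i:=\theta((i+1)D),\qquad
A_i:=\frac{\tl((i+1)D)}{\lambda}\leq\ol,
\]
and
\[
q_i:=q\big(c_*(iD),(i+1)D\big)=\frac{\lambda^2Q(\xi_i,k_i)}{\pi\xi_i^2}\leq C\lambda A_i.
\]
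Let $f_i$ be an odd maximizer for $Q(\xi_i,k_i)$. We set $g_i(r):=f_i(2\xi_ir)$ for $|r|\leq\pi/(4\xi_i)$, and we extend $g_i$ continuously to $\re$, with constant values in the two remaining half-lines. Then $g_i$ is odd and
\begin{equation}
|g_i(r)-g_i(r')|\leq\min\{\omega(|r-r'|),k_i|r-r'|\}
\qquad\text{for }r\neq r'.
\label{g-mod}
\end{equation}
Taking $r'=-r$, and using $\pi/(2\xi_i)\leq h$, we see that
\begin{equation}
|g_i|\leq\tfrac12\min\{\omega(h),k_ih\}\leq CA_i.
\label{g-size}
\end{equation}

\step{Definition of the perturbation}
We define by induction nodes $0=a_0<a_1<\dots$, and the function $p$ between them, with $p(a_j)=0$. Suppose that $p$ is known in $[0,a_j]$. Then so is the phase $\varphi$ of the solution, normalized by $\varphi(0)=0$. We set
\begin{equation}
e_j:=\varphi(a_j)-\frac{j\pi}2,\qquad
\gamma_j:=\sqrt{c_*(a_j)},\qquad
\ell_j:=\frac{\pi/2-e_j}{\lambda\gamma_j},\qquad
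a_{j+1}:=a_j+\ell_j.
\label{nodes}
\end{equation}
The inductive hypothesis is $|e_j|\leq\pi/4$, which is true for $j=0$. It implies that $1/(C\lambda)\leq\ell_j\leq h$.

In $I_j:=[a_j,a_{j+1}]$ we set
\[
\zeta(t):=(-1)^{j+1}\min\{t-a_j,\ a_{j+1}-t\}.
\]
We say that $I_j$ is \emph{active in block $i$} if $I_j\subseteq[iD+h,(i+1)D]\cap[0,T]$, and in this case we define $p(t):=g_i(\zeta(t))$ in $I_j$. If $I_j$ is not active in any block, we define $p:=0$ in $I_j$.

By (\ref{g-size}), in $I_j$ the coefficient $c$ takes values in $[\mu_1,\mu_2]$ and satisfies
\[
|c-\gamma_j^2|\leq\Lambda h+\tfrac12\omega(h)\leq C\ol.
\]
Thus (\ref{phase}) and (\ref{nodes}) give
\begin{equation}
|e_{j+1}|=|\varphi(a_{j+1})-\varphi(a_j)-\lambda\gamma_j\ell_j|\leq C\ol,
\label{e}
\end{equation}
with a constant independent of $j$. If $\ep_*$ is small, then $|e_{j+1}|\leq\pi/4$ and the induction goes on.

\step{Statement (1)}
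The bound on $|p|$ is (\ref{g-size}). The intervals that are active in block $i$ are consecutive. Their union, if nonempty, is an interval $K_i$, and $p$ vanishes at its endpoints. Since $\zeta$ is $1$-Lipschitz and $k_i\leq\theta$ in $K_i$, estimate (\ref{g-mod}) shows that $p$ satisfies (\ref{c-omega}) and (\ref{c-theta}) in $K_i$. Condition (\ref{c-theta}) is additive over adjacent intervals, and so it holds everywhere.

For (\ref{c-omega}) two nontrivial cases remain.
\begin{itemize}
\item One point lies in $K_i$, and the other lies in none of these sets. We replace the latter by the endpoint of $K_i$ between the two points. This does not change the value of $p$ and does not increase the distance.
\item The points lie in $K_i$ and $K_{i'}$ with $i\neq i'$. Then their distance is at least $h$, while the two values of $p$ differ by at most $\omega(h)$.
\end{itemize}

\step{Statement (2) -- Growth between two nodes}
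Let $\widehat q$ be the function equal to $q_i$ in each $K_i$, and to $0$ elsewhere. We claim that
\begin{equation}
\left|L(a_{j+1})-L(a_j)-\rho\int_{I_j}\widehat q\,dt\right|\leq C\int_{I_j}(\ol\tl+\Lambda)\,dt.
\label{claim}
\end{equation}
We apply Lemma~\ref{lem:local} in $I_j$ with $\mu=\gamma_j^2$. If $I_j$ is not active we can take $\ep=\Lambda h$. All terms in (\ref{amplitude}) are then $O(\Lambda/\lambda)$, and (\ref{claim}) follows.

Let $I_j$ be active in block $i$, and set
\[
B:=\ol A_i+\frac\Lambda\lambda,
\qquad
\eta:=\ol+\Lambda D.
\]
Since $A_i\leq\ol$, we have $\eta A_i\leq B$. We can take $\ep=C(A_i+\Lambda/\lambda)$, and then $\ep^2\leq CB$. The boundary terms in (\ref{amplitude}) are $O(\Lambda/\lambda)$ because $p$ vanishes at the nodes. The contribution of $c_*-\gamma_j^2$ to the integral has the same size. Hence
\begin{equation}
L(a_{j+1})-L(a_j)=-\frac{\rho\lambda}{\gamma_j}\int_{I_j}g_i(\zeta)\sin2\varphi\,dt+O(B).
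\label{hump}
\end{equation}

Now $\lambda\gamma_j=\xi_i+O(\lambda\Lambda D)$. From (\ref{phase}), (\ref{nodes}) and (\ref{e}) we therefore obtain
\[
2\varphi(t)=j\pi+2\xi_i(t-a_j)+O(\eta)\quad\text{in }I_j,
\qquad
2\xi_i\ell_j=\pi+O(\eta).
\]
It follows that $-\sin2\varphi=\sin(2\xi_i\zeta)+O(\eta)$ in both halves of $I_j$. The function $g_i(r)\sin(2\xi_ir)$ is even, and $\ell_j/2=\pi/(4\xi_i)+O(\eta/\lambda)$. Using (\ref{g-size}) we find that
\begin{align*}
-\int_{I_j}g_i(\zeta)\sin2\varphi\,dt
&=2\int_0^{\ell_j/2}g_i(r)\sin(2\xi_ir)\,dr+O\left(\frac{\eta A_i}\lambda\right)\\
&=\frac1{2\xi_i}\int_{-\pi/2}^{\pi/2}f_i(x)\sin x\,dx+O\left(\frac B\lambda\right)
=\frac{\pi q_i}{2\lambda^2}+O\left(\frac B\lambda\right).
\end{align*}
We insert this in (\ref{hump}). Since $\pi/(2\lambda\gamma_j)=\ell_j+O(\ol/\lambda)$ and $q_i\leq C\lambda A_i$, we get
\[
L(a_{j+1})-L(a_j)=\rho\,\ell_jq_i+O(B).
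\]
This proves (\ref{claim}), because $\lambda A_i\leq\tl$ in $I_j$ and $\ell_j\geq1/(C\lambda)$.

\step{Statement (2) -- Summation}
Let $t\in[0,T]$. We sum (\ref{claim}) over the intervals $I_j\subseteq[0,t]$. In the last incomplete interval we use (\ref{rough}) and $\widehat q\leq C\lambda$. The result is
\[
\log\El(t)=\rho\int_0^t\widehat q\,d\tau+O\big(1+\ol m(\lambda)+\Lambda T\big).
\]
It remains to compare the integral with $\Phi(c_*,\lambda,t)$.

Let $\widetilde q$ be equal to $q_i$ in the whole block $i$. The part of this block that lies in $[0,T]\setminus K_i$ has measure at most $3h$. Since $\tl$ is nonincreasing,
\[
\int_0^T|\widetilde q-\widehat q|\,d\tau\leq Ch\sum_{i\geq0}\tl((i+1)D)\leq\frac{Ch}{D}\,m(\lambda)\leq C\ol m(\lambda).
\]
Finally, set $q_*(\tau):=q(c_*(\tau),\tau)$. The monotonicity of $q$ in time, estimate (\ref{q-lip}), and $\tl\leq1/D$ give
\[
q_*(\tau+D)-C\Lambda\leq\widetilde q(\tau)\leq q_*(\tau)+C\Lambda.
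\]
As $0\leq q_*\leq C/D$, the shift by $D$ changes the integral over $[0,t]$ by at most $C$. Hence $\int_0^t\widetilde q\,d\tau=\Phi(c_*,\lambda,t)+O(1+\Lambda T)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, statements~(2) and~(3)}

\step{Statement (2)}
The upper bound follows from statement~(1), because $\Phi(c,\lambda,t)\leq\Phi(\mu_1,\lambda,T_0)$ and $R(\lambda)\leq\ol m(\lambda)$.

For the lower bound, we reduce $\ep_*$ so that $\ol\leq\ep_*$ implies $\omega(h)\leq\mu_2-\mu_1$. If $\ol>\ep_*$, then $\Phi(\mu_1,\lambda,T_0)\leq C\ol m(\lambda)$, and it is enough to note that $\G(\lambda)\geq0$. Otherwise we apply Proposition~\ref{prop:block} with
\[
T=T_0,\qquad\rho=1,\qquad c_*\equiv\mu_1+\tfrac12\omega(h),\qquad\Lambda=0.
\]
The coefficient $c_*+p$ belongs to $\PS$, and we conclude by (\ref{Phi-lip}).

\step{Statement (3) -- Reduction to one frequency}
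If $m$ is bounded, then so is the left-hand side of (\ref{generic}), and there is nothing to prove. We therefore assume that $m(\lambda)\to+\infty$. This forces $\omega(\sigma)/\sigma\to+\infty$ as $\sigma\to0^+$.

Let $U_n$ be the set of $c\in\PS$ that satisfy (\ref{generic}). It is open, by (\ref{Phi-lip}) and the continuous dependence of solutions on the coefficient. We have to show that $\bigcup_{n\geq N}U_n$ is dense for every $N$. This follows from the next claim.

\emph{For every $c_*$ in a dense subset of $\PS$ there exist a number $N_*$ and, for large $\lambda$, coefficients $c_\lambda\in\PS$ such that $\|c_\lambda-c_*\|_\infty\leq\omega(h)$ and the corresponding solutions with data (\ref{data}) satisfy}
\begin{equation}
\big|\log\El(t)-\rho\,\Phi(c_*,\lambda,t)\big|\leq N_*+C\ol m(\lambda)
\qquad\forall t\in[0,T_0].
\label{dense}
\end{equation}

Indeed, (\ref{Phi-lip}) allows us to replace $c_*$ by $c_\lambda$ in (\ref{dense}), with a larger $C$. Then $c_{\lambda_n}\in U_n$ for large $n$, because $b_n\to+\infty$, and $c_{\lambda_n}\to c_*$.

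\step{Statement (3) -- Finite $\theta$}
We use the dense set of~\cite[Proposition~4.7]{GG}. For $c\in\PS$ and small $\ep>0$, let
\[
c_*(t):=(1-\ep)\,c(\max\{t,\ep\})+\ep\,\frac{\mu_1+\mu_2}2.
\]
These functions belong to $\PS$ and tend to $c$ as $\ep\to0^+$. Each of them is constant in $[0,\ep]$, takes values in a compact subset of $(\mu_1,\mu_2)$, and has modulus of continuity $(1-\ep)\omega$.

For large $\lambda$ we apply Proposition~\ref{prop:block} with $T=\ep/2$ and $\Lambda=0$, and we set $c_\lambda:=c_*+\rho p$ in $[0,T_0]$. Conditions (\ref{sh}) and (\ref{c-theta}) hold in $[0,T]$ and in $[T,T_0]$, and hence everywhere. Condition (\ref{c-omega}) is clear if $t\leq\ep$ or $s\geq T$. In the remaining case $t-s\geq T$, and
\[
|c_\lambda(t)-c_\lambda(s)|\leq(1-\ep)\,\omega(t-s)+\omega(h)\leq\omega(t-s)
\]
as soon as $\omega(h)\leq\ep\,\omega(T)$. Thus $c_\lambda\in\PS$.

The proposition gives (\ref{dense}) in $[0,T]$. In $[T,T_0]$ the energy $F:=(\ul')^2+\lambda^2c_*\ul^2$ satisfies $|F'|\leq\theta F/\mu_1$. Therefore both $\log\El$ and $\Phi(c_*,\lambda,\cdot)$ vary there by at most $C(1+\int_T^{T_0}\theta\,dt)$, which we include in $N_*$.

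\step{Statement (3) -- Infinite $\theta$}
Here we need a quantitative form of an idea from~\cite[Section~4.1]{GG-crit}: a slow function and a fast function barely interact in (\ref{c-omega}). For $c\in\PS$ and small $\ep>0$, let
\[
c_*(t):=\frac{1-\ep}{\ep}\int_t^{t+\ep}c(\tau)\,d\tau+\ep\,\frac{\mu_1+\mu_2}2.
\]
These functions are dense in $\PS$. Each of them is Lipschitz continuous with some constant $\Lambda$, takes values in a compact subset of $(\mu_1,\mu_2)$, and has modulus of continuity $(1-\ep)\omega$.

For large $\lambda$ we have $\Lambda\leq\lambda\ol$ and $\chi:=1-\Lambda h/\omega(h)\in(0,1]$. We apply Proposition~\ref{prop:block} with $T=T_0$ and with $\chi\rho$ in place of $\rho$, and we set $c_\lambda:=c_*+\chi\rho p$. Estimate (\ref{dense}) follows, because
\[
(1-\chi)\,\Phi(c_*,\lambda,t)\leq C\,\frac{\Lambda h}{\omega(h)}\,\lambda\ol T_0\leq C\Lambda T_0.
\]

It remains to check (\ref{c-omega}). With $\sigma:=t-s$ we have
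\[
|c_\lambda(t)-c_\lambda(s)|\leq\min\{\Lambda\sigma,(1-\ep)\omega(\sigma)\}+\chi\min\{\omega(\sigma),\omega(h)\}.
\]
Since $\omega$ is concave with infinite slope at $0$, the function $\omega(\sigma)-\Lambda\sigma$ is nondecreasing in some interval $[0,\sigma_0]$. We take $\lambda$ so large that $h\leq\sigma_0$ and $\omega(h)\leq\ep\,\omega(\sigma_0)$. Then the right-hand side above is at most $\omega(\sigma)$, for the following reasons.
\begin{itemize}
\item If $\sigma\leq h$, then $\Lambda\sigma\leq(1-\chi)\,\omega(\sigma)$ because $\sigma/\omega(\sigma)$ is nondecreasing.
\item If $h\leq\sigma\leq\sigma_0$, then $\Lambda\sigma+\chi\,\omega(h)=\omega(h)+\Lambda(\sigma-h)\leq\omega(\sigma)$.
\item If $\sigma\geq\sigma_0$, then $(1-\ep)\,\omega(\sigma)+\omega(h)\leq\omega(\sigma)$.
\end{itemize}
This completes the proof of Theorem~\ref{thm:main}.\hfill$\Box$

\begin{rmk}\label{rmk:shift}
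Let $\theta\equiv+\infty$, and let $\beta_n\in[0,\mu_1/2]$ tend to $0$. Statement~(3) remains true if, at frequency $\lambda_n$, we replace $c$ by $c-\beta_n$ both in (\ref{ODE}) and in $\Phi$. Indeed, the sets $U_n$ are still open. In the last step of the proof we apply Proposition~\ref{prop:block} to $c_*-\beta_n$, which is allowed for large $n$. The proof that $c_*+\chi\rho p\in\PS$ uses only conclusion~(1) of that proposition, and so it is unchanged.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:loss}}

The following lemma is a variant of~\cite[Proposition~4.5]{GG}. The energies in it are those of the solutions with data (\ref{data}).

\begin{lemma}[Superposition]\label{lem:super}
Fix a coefficient $c$ and a weight $\psi$. For each $k\geq1$, let $\{\lambda_{k,n}\}_n\subseteq\Sigma$ tend to $+\infty$. Then (\ref{AWE}) has a solution with data in $X_0$ such that $(u(t),u'(t))\notin X_{-\delta}$ for all $t\in(0,T_0]$ and $\delta\geq0$ that satisfy
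\begin{equation}
\liminf_{n\to+\infty}\frac{\log E_{\lambda_{k,n}}(t)}{\psi(\lambda_{k,n})}>2\delta
\qquad\text{for some }k.
\label{super}
\end{equation}
The same is true for equation (\ref{damped}), with the energies of its own spectral components.
\end{lemma}

\begin{proof}
Passing to subsequences, we can assume that $\psi(\lambda_{k,n})\geq n^2$. For both equations the function $(\lambda,t)\mapsto\El(t)$ is continuous and positive for $\lambda>0$. Hence $\lambda_{k,n}$ has a neighborhood in which
\[
\psi(\lambda)\leq\psi(\lambda_{k,n})+1,
\qquad
\El(t)\geq\tfrac12E_{\lambda_{k,n}}(t)\quad\forall t\in[0,T_0].
\]
The set $Y_{k,n}$ where $\lambda(y)$ lies in this neighborhood has positive measure. We take $u(0)=0$ and $u'(0)=u_1$, where $u_1\geq0$ and
\[
u_1^2:=\sum_{k,n\geq1}2^{-k-n}\,\frac{\mathbf 1_{Y_{k,n}}}{\nu(Y_{k,n})}.
\]
Then $u_1\in\HH$. For all $k$ and $n$, the integral that defines $X_{-\delta}$, computed for $(u(t),u'(t))$, is at least
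\[
2^{-k-n-1}\exp\big(\log E_{\lambda_{k,n}}(t)-2\delta\psi(\lambda_{k,n})-2\delta\big).
\]
If (\ref{super}) holds, this quantity tends to $+\infty$ with $n$.
\end{proof}

We now prove the theorem. Bounded frequencies play no role, since the solution operator is bounded on them. If $m$ is bounded, then Theorem~\ref{thm:main}(1) gives $\delta_\psi=\Delta=0$. So we assume that $m(\lambda)\to+\infty$. By (\ref{q-size}) and the monotonicity of $\tl$,
\begin{equation}
\Phi(c,\lambda,t)\geq\frac1C\int_0^t\tl(\tau)\,d\tau\geq\frac{t}{CT_0}\,m(\lambda).
\label{Phi-below}
\end{equation}

\step{Statement (1)}
By (\ref{Phi-below}), the remainder in Theorem~\ref{thm:main}(1) is $o(\Phi(c,\lambda,t))$. If $\delta>\Delta(c,t)$, it follows that $\El(t)\leq e^{2\delta\psi(\lambda)}\El(0)$ for all solutions and all large $\lambda\in\Sigma$. Hence $\delta_\psi(c,t)\leq\delta$.

\step{Statement (2)}
For $0<s<t$ we have $\int_s^t\tl\,d\tau\leq\frac{t-s}{s}\int_0^s\tl\,d\tau$. Together with (\ref{q-size}) and (\ref{q-lip}), this shows that
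\begin{equation}
\frac{\Phi(\widetilde c,\lambda,\widetilde t)}{\Phi(c,\lambda,t)}\to1
\quad\text{uniformly in $\lambda$, as }(\widetilde c,\widetilde t)\to(c,t)\text{ in }\PS\times(0,T_0].
\label{equi}
\end{equation}
Let $\{(c_k,t_k)\}$ be dense in $\PS\times(0,T_0]$. For each $k$, let $\{\lambda_{k,n}\}_n\subseteq\Sigma$ realize the limsup in $\Delta(c_k,t_k)$. We apply Theorem~\ref{thm:main}(3) to each of these sequences, with $\rho=1$ and $b_n=m(\lambda_{k,n})^{1/2}$, and we intersect the resulting residual sets.

Let $c$ belong to the intersection. We pass, for each $k$, to the subsequence along which (\ref{generic}) holds. By (\ref{Phi-below}), for every $k$ and every $t>0$,
\[
\log E_{\lambda_{k,n}}(t)=(1+o(1))\,\Phi(c,\lambda_{k,n},t)
\qquad\text{as }n\to+\infty.
\]
Let $u$ be the solution that Lemma~\ref{lem:super} associates with these subsequences. Given $t>0$ and $0\leq\delta<\Delta(c,t)$, choose $a\in(0,1)$ with $a^2\Delta(c,t)>\delta$. By (\ref{equi}) there exists $k$ such that $\Phi(c_k,\lambda,t_k)/\Phi(c,\lambda,t)\in[a,1/a]$ for all $\lambda$. The liminf in (\ref{super}) is then at least
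\[
2a\,\Delta(c_k,t_k)\geq2a^2\Delta(c,t)>2\delta,
\]
and therefore $(u(t),u'(t))\notin X_{-\delta}$.\hfill$\Box$

\section{Proof of Corollaries}\label{sec:cor}

In this section the symbols $O$ and $o$ may depend on all fixed parameters.

\step{Proof of Corollary~\ref{cor:finite}}
In (\ref{Phi-m}) the arguments of $m$ tend to $+\infty$ with $\lambda$, uniformly in $x$. Moreover, $x\sin x$ has integral $1$ in $(0,\pi/2)$, and $x\sin x\log x$ is bounded there. Hence $\Phi(\mu,\lambda,T_0)/\log\lambda\to\kappa/(\pi\mu)$. For $0<s<t$, estimates (\ref{q-size}) and (\ref{q-lip}) give
\[
|\Phi(c,\lambda,t)-\Phi(c(0),\lambda,T_0)|\leq C\omega(s)\,m(\lambda)+C\int_s^{T_0}\theta(\tau)\,d\tau.
\]
We divide by $\log\lambda$, let $\lambda\to+\infty$, and then let $s\to0^+$. This shows that $\Phi(c,\lambda,t)/\log\lambda\to\kappa/(\pi c(0))$, and Theorem~\ref{thm:loss} applies.\hfill$\Box$

\step{Proof of Corollary~\ref{cor:Kt} -- Statement (1)}
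Here $m(\lambda)=K(1-\alpha)\log\lambda+O(1)$ when $\lambda$ is bounded away from $0$. By (\ref{Phi-m}), for $\lambda\geq1$ and $\mu\in[\mu_1,\mu_2]$ we have
\[
\Phi(\mu,\lambda,T_0)=\frac{K(1-\alpha)}{\pi\mu}\log\lambda+O(1).
\]
By (\ref{q-lip}), $\Phi(c,\lambda,T_0)$ differs from $\Phi(c(0),\lambda,T_0)$ by at most $C\int_0^{T_0}\omega(t)\theta(t)\,dt$, which is finite. Since $\ol m(\lambda)$ is bounded for $\lambda\geq1$, both estimates follow from Theorem~\ref{thm:main}.

\step{Proof of Corollary~\ref{cor:Kt} -- Statement (2)}
Let $\lambda>1/T_0$. In $[0,1/\lambda]$ we use $|\El'|\leq C\lambda\El$. The translated coefficient $c(t+1/\lambda)$ belongs to the class with modulus $\sigma\mapsto K\lambda\sigma$ and derivative bound $K/(t+1/\lambda)$. For this class $R(\lambda)\leq K^2$, and $\Phi\leq K\log(\lambda T_0)/(\pi\mu_1)$ because $Q(\xi,k)\leq k$. The constant in Theorem~\ref{thm:main} depends only on $\mu_1$ and $\mu_2$, and therefore
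\[
\El(t)\leq e^{C(1+K^2)}(\lambda T_0)^{K/(\pi\mu_1)}\El(0).
\]
This proves the upper bound.

On the other hand, residual sets are dense. By Corollary~\ref{cor:finite} there are coefficients with loss $K(1-\alpha)/(2\pi c(0))$, where $\alpha$ is as close to $0$, and $c(0)$ as close to $\mu_1$, as we wish.\hfill$\Box$

\step{Proof of Corollary~\ref{cor:omega}}
By Lemma~\ref{lem:Q}, $Q(\xi,+\infty)=\int_0^{\pi/2}\xi\,\omega(x/\xi)\sin x\,dx$. In the log-Lipschitz case this equals $(H+o(1))\log\xi$, so that
\[
\frac{\Phi(c,\lambda,t)}{\log\lambda}\to\frac H\pi\int_0^t\frac{d\tau}{c(\tau)}.
\]
In the H\"older case it equals $HJ_\alpha\xi^{1-\alpha}$, so that
\begin{equation}
\Phi(c,\lambda,t)=\frac{HJ_\alpha}{\pi}\,\lambda^{1-\alpha}\int_0^t\frac{d\tau}{c(\tau)^{(1+\alpha)/2}}.
\label{Phi-holder}
\end{equation}
Both conclusions follow from Theorem~\ref{thm:loss}.\hfill$\Box$

\step{Proof of Corollary~\ref{cor:damped}}
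Let $\ul$ be a spectral component of a solution to (\ref{damped}), with energy $\El$. Then $v_\lambda(t):=\exp(d\lambda^{1-\alpha}t)\,\ul(t)$ solves (\ref{ODE}) with coefficient $c-d^2\lambda^{-2\alpha}$. For $\lambda\geq1$ the energy of $v_\lambda$ is comparable to $\exp(2d\lambda^{1-\alpha}t)\El(t)$, uniformly in $\lambda$ and $t$. If $\ul$ has data (\ref{data}), then so does $v_\lambda$.

Assume that $d>d_*$. For large $\lambda$ we apply Theorem~\ref{thm:main}(1) to $v_\lambda$, with $t$ in place of $T_0$ and $\mu_1/2$ in place of $\mu_1$. By (\ref{Phi-holder}) we obtain, uniformly in $t$,
\[
\log\frac{\El(t)}{\El(0)}\leq\big(2d_*-2d+o(1)\big)\lambda^{1-\alpha}t+O\big(1+\lambda^{1-2\alpha}t\big).
\]
The right-hand side is bounded from above, and hence solutions remain in $X_0$.

Assume now that $0\leq d<d_*$. We take large frequencies $\lambda_n\in\Sigma$ with $\lambda_n\to+\infty$, and we apply Remark~\ref{rmk:shift} with $\beta_n=d^2\lambda_n^{-2\alpha}$, $\rho=1$ and $b_n=\log\lambda_n$. In the residual set we choose $c$ so close to the constant $\mu_1$ that
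\[
d':=\frac{HJ_\alpha}{2\pi(\max c)^{(1+\alpha)/2}}>d.
\]
Along a subsequence, the components with data (\ref{data}) satisfy
\[
\log E_{\lambda_n}(t)\geq2(d'-d)\lambda_n^{1-\alpha}t-o(\lambda_n^{1-\alpha})
\qquad\forall t\in[0,T_0].
\]
Lemma~\ref{lem:super} with $\psi(\lambda)=\log(1+\lambda)$ provides the required solution.\hfill$\Box$

\end{document}
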